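\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem 4.1}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\widetilde{\mathcal{M}}}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of Effective Generation and Undistortion for Right-Angled Artin Groups in Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Runnels' theorem that explicit powers of irredundant pure mapping classes with connected supports generate an undistorted right-angled Artin group. One ping-pong argument gives both conclusions, with the same exponent and without the Masur--Minsky distance formula. Dehn twists are allowed throughout.
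\end{abstract}

\section{Introduction}

Let $S$ be a connected orientable surface of finite type with $\chi(S)<0$, and write $MCG(S)$ for its mapping class group. By work of Ivanov \cite{Iv} and McCarthy \cite{Mc}, high powers of independent pseudo-Anosovs generate a free group. Mapping classes with disjoint supports commute, so in general one expects instead the \textit{right-angled Artin group} (RAAG) of a finite graph $\Gamma$,
\begin{align*}
A(\Gamma)=\langle v_1,\ldots,v_m \mid [v_i,v_j]=1 \textrm{ if $i$ and $j$ are adjacent in } \Gamma\rangle .
\end{align*}
The relevant graph is the \textit{co-intersection graph} of the supports, in which two indices are adjacent when the corresponding supports are disjoint. Koberda confirmed this expectation. (See Section 2.2 for the terminology.)

\begin{theorem}[Koberda, \cite{Ko}]
Suppose $f_1,\ldots,f_m$ are irredundant pure mapping classes with connected supports and co-intersection graph $\Gamma$. Then $\langle f_1^n,\ldots,f_m^n\rangle\cong A(\Gamma)$ for all sufficiently large $n$.
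\end{theorem}

The main theorem of Runnels \cite{Ru} gives an explicit exponent, and asserts that the subgroup is undistorted once the exponent is increased further. Our purpose is to give a short proof of that theorem, in the following form.

\begin{mainthm}
Suppose $f_1,\ldots,f_m$ are irredundant pure mapping classes with connected supports and co-intersection graph $\Gamma$. If
\begin{align*}
n\geq N=\max_{1\leq i\leq m}\frac{D_i+8K+21\delta}{\tau_i},
\end{align*}
then $v_i\mapsto f_i^n$ defines an isomorphism from $A(\Gamma)$ to $H=\langle f_1^n,\ldots,f_m^n\rangle$, and $H$ is undistorted in $MCG(S)$.
\end{mainthm}

Here $K$ and $\delta$ are universal constants, $\tau_i$ is the translation length of $f_i$ on the curve graph of its support, and $D_i$ is the length of the part of the axis of $f_i$ onto which the other supports and axes project. These are the data which enter Runnels' exponent, and we compare the two formulas at the end of Section 4. No increase of $N$ is needed for undistortion.

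Undistortion was proved by Clay--Leininger--Mangahas \cite{CLM} for non-annular supports which pairwise overlap or are disjoint. They assign a large subsurface projection to each syllable of a word, compare a partial order on syllables with one on subsurfaces, and sum using the distance formula. Runnels proves generation by ping-pong and then adapts their argument. The closest later work we know of is that of Oh--Park \cite{OP}, who carry out both steps in hierarchically hyperbolic groups. They report two problems with the undistortion argument of \cite{Ru}, and recover its conclusion when no $f_i$ is a power of a Dehn twist. The obstacle in the remaining case is that the generators supported away from an annulus can together act on its curve graph with unbounded orbits.

From \cite{Ru} we keep the idea of projecting to axes and using a Behrstock inequality for these projections. The simplification is in the ping-pong. We cut a group element into $k$ blocks of commuting generators, each of bounded length, and follow one generator in each block. This gives $k$ strictly nested sets of markings, and a path needs $k$ steps to cross them. Undistortion follows, and so does injectivity, since RAAGs are torsion-free. We need no distance formula, no partial orders, and no separate proof of generation. Since we apply one block at a time, only abelian groups act on a given curve graph, and the obstacle above does not arise.

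One point about the hypothesis deserves mention. If $f$ is pseudo-Anosov on a subsurface with boundary curve $\beta$, then $f$ and $ft_\beta$ have the same support and no common power, yet they commute. Thus ``no common power'' in the definition of irredundancy has to be read modulo boundary twists. This is how it is used in \cite{Ru}, namely to say that distinct axes share no endpoint.

Section 2 contains background and the ping-pong lemma. Section 3 recalls the standard facts about subsurface projections and proves the inequality we need. Section 4 checks the hypotheses of the ping-pong lemma.

\section{Background}

\subsection{Coarse Geometry}

Graphs carry their path metrics, and by a point of a graph we mean a vertex. The distance from a point to a set is the minimum distance. A finitely generated subgroup is \textit{undistorted} if its word length is bounded above by a linear function of the ambient word length. The \textit{translation length} of an isometry $g$ is $\tau(g)=\lim_k d(x,g^kx)/k$.

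In a Gromov hyperbolic graph the following hold for some $\delta\geq1$ depending only on the hyperbolicity constant \cite[Chapter III.H]{BH}.
\begin{itemize}
\item[(H1)] $d(x,y)+d(z,w)\leq\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+\delta$.
\item[(H2)] $2d(x,[y,z])\leq d(x,y)+d(x,z)-d(y,z)+\delta$ for each geodesic $[y,z]$.
\item[(H3)] Bi-infinite geodesics with the same endpoints are at Hausdorff distance at most $\delta$.
\end{itemize}
Given a geodesic $\alpha$ parametrized by $\mathbb{Z}$, choose for each $x$ a point $\alpha(h(x))$ of $\alpha$ nearest to $x$. We call $h$ the \textit{height function} of $\alpha$. The next lemma is standard; $\rho$ is a form of the Busemann quasimorphism (see \cite{CCMT}).

\begin{lemma}\label{height}
\begin{enumerate}
\item[(a)] For all $x$ and $y$,
\begin{align*}
\abs{h(x)-h(y)}\leq\max\{0,\ d(x,y)-d(x,\alpha)\}+3\delta.
\end{align*}
\item[(b)] For each isometry $g$ fixing both endpoints of $\alpha$ there is a number $\rho(g)=\pm\tau(g)$ with $\abs{h(gx)-h(x)-\rho(g)}\leq4\delta$ for all $x$. If two such isometries commute, then $\rho(gg')=\rho(g)+\rho(g')$.
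\end{enumerate}
\end{lemma}

\begin{proof}
Write $r(x)=d(x,\alpha)$. By (H2) and the triangle inequality,
\begin{align}\label{tree}
r(x)+\abs{t-h(x)}-\delta\ \leq\ d(x,\alpha(t))\ \leq\ r(x)+\abs{t-h(x)}.
\end{align}
Put $\Delta=\abs{h(x)-h(y)}$. Estimating $d(x,\alpha(h(y)))+d(y,\alpha(h(x)))$ from below by \eqref{tree} and from above by (H1) gives
\begin{align*}
r(x)+r(y)+2\Delta-2\delta\leq\max\{r(x)+r(y),\ d(x,y)+\Delta\}+\delta,
\end{align*}
which implies (a).

By (H3), the points $g\alpha(-s)$ and $g\alpha(s)$ are within $\delta$ of points $\alpha(p_s)$ and $\alpha(q_s)$, where $p_s\to-\infty$ and $q_s\to\infty$ as $s\to\infty$. For fixed $x$ and large $s$, \eqref{tree} shows that
\begin{align*}
d(x,\alpha(-s))-d(x,\alpha(s))=d(gx,g\alpha(-s))-d(gx,g\alpha(s))
\end{align*}
is within $\delta$ of $2h(x)$ and within $3\delta$ of $2h(gx)-p_s-q_s$. Hence $h(gx)-h(x)$ is within $2\delta$ of $(p_s+q_s)/2$, and so it varies by at most $4\delta$ as $x$ varies. The same holds for all powers of $g$, so the sequence $h(g^kx)-h(x)$ is additive in $k$ up to $4\delta$. Therefore
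\begin{align*}
\rho(g)=\lim_{k\to\infty}\frac{h(g^kx)-h(x)}{k}
\end{align*}
exists and is independent of $x$. It is a limit of averages of numbers $h(gy)-h(y)$, so it is within $4\delta$ of $h(gx)-h(x)$. Additivity follows from $(gg')^k=g^kg'^k$. Finally $r(g^k\alpha(0))\leq\delta$, so \eqref{tree} with $t=0$ gives $\abs{\rho(g)}=\tau(g)$.
\end{proof}

\subsection{Surfaces and Mapping Classes}

Curves are simple, closed and essential, and are considered up to isotopy. We treat boundary components of $S$ as punctures. A \textit{subsurface} $Y$ is an annulus about a curve, or a component, other than a pair of pants, of the complement of a possibly empty multicurve. For an annulus, $\partial Y$ denotes the core. A curve \textit{cuts} $Y$ if it cannot be isotoped off $Y$. Two distinct subsurfaces are \textit{disjoint} if they can be isotoped apart; this includes $Y$ and the annulus about a boundary curve of $Y$. Otherwise, either one is \textit{nested} in the other, written $Z\subsetneq Y$, or they \textit{overlap}, meaning that the boundary of each cuts the other.

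A mapping class is \textit{pure with connected support} $Y$ if either $Y$ is an annulus and it is a nonzero power of the Dehn twist about $\partial Y$, or $Y$ is non-annular and it has a representative which is the identity outside $Y$ and is isotopic to a pseudo-Anosov on $Y$. In the second case any amount of twisting about $\partial Y$ is allowed. Classes with disjoint supports commute and preserve each other's supports.

Such classes $f_1,\ldots,f_m$, with supports $S_1,\ldots,S_m$, are \textit{irredundant} if whenever $i\neq j$ and $S_i=S_j$, this subsurface is non-annular and the pseudo-Anosovs induced on it have no common nonzero power. This is necessary for $v_i\mapsto f_i^n$ to be injective, since otherwise $f_i$ and $f_j$ have commuting nonzero powers.

\subsection{Right-Angled Artin Groups}

Two generators $v_i,v_j$ of $A(\Gamma)$ commute when $i$ and $j$ are equal or adjacent. We write $\abs{w}$ for word length, and recall that $A(\Gamma)$ is torsion-free \cite{Ch}.

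Ping-pong lemmas proving that an action of a RAAG is faithful are due to Crisp--Farb and Koberda; see \cite{Ko}. The version below also measures distance. The factorization in its proof is a variant of the Cartier--Foata normal form \cite{CF} and of the normal cube paths of Niblo--Reeves \cite{NR}.

In the application, $T$ will index the Dehn twists, and $a_{ij}$ for $i\neq j$ will record the twisting of $f_j^n$ about its boundary. On a first reading one may suppose that these numbers vanish. Then (4) is vacuous, and in the proof one can take $W=1$ and every generator of a block leads.

\begin{lemma}[Ping-Pong]\label{pp}
Let $A(\Gamma)$ act on a connected graph $X$, and let $F_1,\ldots,F_m$ be real-valued functions on its vertices. Suppose there are constants $E,B_i\geq0$, a set of indices $T$, and real numbers $a_{ij}$, defined whenever $v_i$ and $v_j$ commute, such that $a_{ii}>2B_i+2E$ and the following hold.
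\begin{enumerate}
\item[(1)] If $x$ and $y$ are adjacent, then $\abs{F_i(x)-F_i(y)}\leq E$.
\item[(2)] If $v_i$ and $v_j$ do not commute, then each $x$ satisfies $\abs{F_i(x)}\leq B_i$ or $\abs{F_j(x)}\leq B_j$.
\item[(3)] If $Q$ is a clique of $\Gamma$ containing $i$ and $u=\prod_{j\in Q}v_j^{e_j}$, then for all $x$,
\begin{align*}
\Bigl\lvert F_i(ux)-F_i(x)-\sum_{j\in Q}e_ja_{ij}\Bigr\rvert\leq E.
\end{align*}
\item[(4)] If $i\neq j$ and $a_{ij}\neq0$, then $i\in T$, $j\notin T$, and every generator commuting with $v_j$ commutes with $v_i$.
\end{enumerate}
Then the orbit maps $A(\Gamma)\to X$ are quasi-isometric embeddings, and the action is faithful.
\end{lemma}

\begin{proof}
\textit{Blocks.} Fix an integer $W\geq1$ with $(W-1)a_{ii}\geq\sum_{j\neq i}\abs{a_{ij}}$ for all $i$. Put $W_i=W$ for $i\in T$ and $W_i=1$ otherwise. A \textit{block} is a product $u=\prod_{j\in Q}v_j^{e_j}$ over a possibly empty clique $Q$, with $0<\abs{e_j}\leq W_j$. Its length $\lVert u\rVert=\sum\abs{e_j}$ is at most $mW$.

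For $i\in Q$, say that $v_i$ \textit{leads} $u$ if $\abs{e_i}=W_i$ or if $a_{ij}=0$ for all other $j\in Q$. By (4) and the choice of $W$, a leading generator satisfies
\begin{align}\label{gain}
\operatorname{sign}(e_i)\sum_{j\in Q}e_ja_{ij}\geq a_{ii}.
\end{align}
If $v_i$ does not lead, then $a_{ij}\neq0$ for some other $j\in Q$. By (4), this $v_j$ leads, and it fails to commute with every generator that $v_i$ fails to commute with. So every nonempty block has a leading generator, and if some generator of $u$ fails to commute with $v_\ell$, then so does a leading one.

\smallskip
\textit{Choosing a generator in each block.} Given $w\neq1$, write $w=u_1\cdots u_k$ as a product of blocks with $\sum_s s\lVert u_s\rVert$ as small as possible and $u_k$ nonempty. Then $k\geq\abs{w}/(mW)$. If $v_\ell$ occurs in $u_{s+1}$ with exponent of sign $\epsilon$, then
\begin{itemize}
\item $v_\ell$ occurs in $u_s$ with exponent $\epsilon W_\ell$, or
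\item some generator of $u_s$ does not commute with $v_\ell$.
\end{itemize}
Indeed, otherwise we could replace $u_s$ and $u_{s+1}$ by the blocks $u_sv_\ell^{\epsilon}$ and $v_\ell^{-\epsilon}u_{s+1}$, lowering the sum. So, working down from $s=k$, we can choose a generator $v_{i_s}$ leading $u_s$, with exponent of sign $\epsilon_s$, such that for each $s<k$ either $(i_s,\epsilon_s)=(i_{s+1},\epsilon_{s+1})$ or $v_{i_s}$ and $v_{i_{s+1}}$ do not commute.

\smallskip
\textit{Nested sets.} Define
\begin{align*}
U_s=\{x\mid\epsilon_sF_{i_s}(x)>B_{i_s}\},\qquad V_s=\{x\mid\epsilon_sF_{i_s}(x)\geq-B_{i_s}\}.
\end{align*}
Then $U_{s+1}\subseteq V_s$, trivially in the first case and by (2) in the second. If $x\in V_s$ and $d(y,u_sx)\leq1$, then hypotheses (1) and (3) and inequality \eqref{gain} give
\begin{align*}
\epsilon_sF_{i_s}(y)\geq-B_{i_s}+a_{i_si_s}-2E>B_{i_s}.
\end{align*}
Thus $U_s$ contains the $1$-neighborhood of $u_sV_s$. By downward induction, $U_s$ contains the $(k-s+1)$-neighborhood of $u_s\cdots u_kV_k$. In particular $U_1$ contains the $k$-neighborhood of $wV_k$.

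By (3), each $F_i$ is unbounded above and below. Fix a finite set $\Omega\subset X$, independent of $w$, on which every $F_i$ takes both signs. There are $x\in\Omega\cap V_k$ and $y\in\Omega\setminus U_1$, and they satisfy $d(y,wx)>k$. So for $x_0\in\Omega$,
\begin{align*}
d(x_0,wx_0)\geq\frac{\abs{w}}{mW}-2\diam\Omega .
\end{align*}
Orbit maps are always Lipschitz, so they are quasi-isometric embeddings. The kernel of the action is therefore finite, and hence trivial.
\end{proof}

\section{Subsurface Projections}

\subsection{Projections of Curves and Markings}

We follow Masur--Minsky \cite[Section 2]{MM2}. For non-annular $Y$, the \textit{curve graph} $\C(Y)$ has the curves in $Y$ as vertices, with edges for disjointness (for minimal intersection, if $Y$ is a one-holed torus or four-holed sphere). The \textit{projection} $\pi_Y(\gamma)$ of a curve is $\gamma$ itself if $\gamma$ lies in $Y$. Otherwise it consists of the curves obtained by \textit{surgery} on the arcs $a$ of $\gamma\cap Y$, that is, the boundary curves of a neighborhood of $a\cup\partial Y$ which are essential in $Y$.

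For an annulus $Y$, the vertices of $\C(Y)$ are the arcs crossing the compactified annular cover of $S$, up to homotopy fixing endpoints, with edges for disjoint interiors. Here $\pi_Y(\gamma)$ is the set of lifts of $\gamma$ which cross the cover. Identifying the cover with $(\mathbb{R}/\mathbb{Z})\times[0,1]$, the images of the segments from $(0,0)$ to $(t,1)$, $t\in\mathbb{Z}$, form a geodesic which passes within $1$ of every vertex.

In both cases $\pi_Y(\gamma)\neq\varnothing$ exactly when $\gamma$ cuts $Y$, and we project sets of curves by taking unions. The graphs $\C(Y)$ are hyperbolic \cite{MM1}, with an explicit constant independent of $Y$ and $S$ \cite{HPW}. We fix one $\delta$ for which they all satisfy (H1)--(H3).

A (complete clean) \textit{marking} $\mu$ is a pants decomposition, its \textit{base}, with a transversal for each base curve. Markings and elementary moves form a connected graph $\M(S)$ on which $MCG(S)$ acts \cite{MM2}. The set $\pi_Y(\mu)$ is the projection of the base, unless $Y$ is the annulus about a base curve, in which case it is the projection of the transversal. It is never empty, and $\pi_{gY}(g\mu)=g\pi_Y(\mu)$.

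\begin{theorem}[Masur--Minsky, Behrstock, Webb]
There is a universal constant $K\geq1$ with the following properties.
\begin{itemize}
\item[(P1)] Surgeries on disjoint essential arcs of a non-annular $Y$ are within $K$ in $\C(Y)$. The projection of a multicurve to any $Y$ has diameter at most $K$.
\item[(P2)] If the markings $\mu,\mu'$ are equal or adjacent, then $\pi_Y(\mu)\cup\pi_Y(\mu')$ has diameter at most $K$.
\item[(P3)] If $Y$ and $Z$ overlap and $\mu$ is a marking, then one of $\pi_Y(\mu)\cup\pi_Y(\partial Z)$ and $\pi_Z(\mu)\cup\pi_Z(\partial Y)$ has diameter at most $K$.
\item[(P4)] If $Z\subsetneq Y$ and every vertex of a geodesic in $\C(Y)$ cuts $Z$, then the projection of the geodesic to $\C(Z)$ has diameter at most $K$.
\end{itemize}
\end{theorem}

For (P1) and (P2) see \cite[Lemmas 2.2, 2.3 and 2.5]{MM2}. Property (P3) is Behrstock's inequality \cite{Be}, which holds with constant $10$; see \cite{Ma} and \cite[Proposition 3.5]{CLM}. Property (P4) is the Bounded Geodesic Image Theorem \cite[Theorem 3.1]{MM2}, with Webb's explicit universal bound \cite{We}. We also need a familiar fact about projecting twice.

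\begin{lemma}\label{twice}
Let $Z\subsetneq Y$ and let $\mu$ be a marking. If $x\in\pi_Y(\mu)$ crosses a curve $\beta$ of $\partial Z$, then some point of $\pi_Z(x)$ is within $K$ of $\pi_Z(\mu)$.
\end{lemma}

\begin{proof}
If $x$ is a base curve, then $\pi_Z(x)\subseteq\pi_Z(\mu)$. Otherwise $x$ is a surgery on an arc $a$ of $\gamma\cap Y$, for a base curve $\gamma$. Take geodesic representatives. Then $a$ is disjoint from $x$, and $a$ crosses $\beta$ because $x$ does. In particular $\pi_Z(\gamma)\subseteq\pi_Z(\mu)$.

If $Z$ is non-annular, then $a$ and $x$ meet it in disjoint essential arcs, and (P1) applies. If $Z$ is an annulus, choose lifts $\tilde a$ and $\tilde x$ to the universal cover which cross the same lift of $\beta$. They lie in one component of the preimage of $Y$. That component is convex, so the lift of $\gamma$ extending $\tilde a$ meets it only in $\tilde a$, and hence misses $\tilde x$. This gives disjoint arcs in $\pi_Z(\gamma)$ and $\pi_Z(x)$.
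\end{proof}

\subsection{The Action on the Curve Graph}

From now on $f_1,\ldots,f_m$ are irredundant, with supports $S_1,\ldots,S_m$ and co-intersection graph $\Gamma$, and $\pi_i=\pi_{S_i}$. We use two standard facts.

First, $f_i$ has translation length $\tau_i>0$ on $\C(S_i)$, and there is a geodesic $\alpha_i$, its \textit{axis}, running from its repelling to its attracting fixed point at infinity. For pseudo-Anosovs see \cite{MM1} and \cite[Proposition 7.6]{MM2}. For the $p$th power of a twist, $\tau_i=\abs{p}$ and we take the geodesic described above.

Second, if $i\neq j$ and $S_i=S_j$, then $\alpha_i$ and $\alpha_j$ share no endpoint. Indeed, their endpoints are the invariant laminations of the two pseudo-Anosovs \cite{Kl}, and pseudo-Anosovs sharing an invariant lamination have a common power \cite{Iv,Mc}.

Let $h_i$ and $\rho_i$ be the functions of Lemma \ref{height} for $\alpha_i$, so that $\rho_i(f_i)=\tau_i$. For distinct non-adjacent $i$ and $j$, define $P_{ij}\subseteq\C(S_i)$ by
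\begin{align*}
P_{ij}=\begin{cases}\pi_i(\alpha_j)&\textrm{if } S_i=S_j \textrm{ or } S_i\subsetneq S_j,\\ \pi_i(\partial S_j)&\textrm{otherwise,}\end{cases}
\qquad\textrm{and set}\qquad
D_i=\diam h_i\Bigl(\bigcup_jP_{ij}\Bigr),
\end{align*}
with $D_i=0$ if the union is empty.

\begin{lemma}\label{finite}
Each $D_i$ is finite.
\end{lemma}

\begin{proof}
By Lemma \ref{height}(a), $h_i$ is bounded on bounded sets, such as $\pi_i(\partial S_j)$. If $S_i\subsetneq S_j$, the vertices of $\alpha_j$ which do not cut $S_i$ lie within $1$ of a curve of $\partial S_i$. So (P4) applies to both tails of $\alpha_j$, and $P_{ij}$ is bounded. If $S_i=S_j$ and $y\in\alpha_j$, then by \eqref{tree} the Gromov product of $y$ and $\alpha_i(h_i(y))$ at $\alpha_i(0)$ is at least $\abs{h_i(y)}-\delta/2$. These products are bounded, since the axes share no endpoint.
\end{proof}

\subsection{A Behrstock Inequality for Axes}

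For each subsurface $Y$ and marking $\mu$ choose a point $x_Y(\mu)\in\pi_Y(\mu)$, and write $x_i(\mu)=x_{S_i}(\mu)$. The next lemma takes the place of the generalized Behrstock inequality of \cite{Ru}, which is credited there to Sun, and the nested case follows the idea used there. Comparing with the distance to the axis makes the other two cases immediate.

\begin{lemma}\label{beh}
Let $i$ and $j$ be distinct and non-adjacent, let $\mu$ be a marking, and abbreviate $x_i=x_i(\mu)$ and $x_j=x_j(\mu)$. Then
\begin{align*}
d(x_i,P_{ij})\leq d(x_i,\alpha_i)+3K\qquad\textrm{or}\qquad d(x_j,P_{ji})\leq d(x_j,\alpha_j)+3K.
\end{align*}
\end{lemma}

\begin{proof}
\textbf{Case 1}: $S_i$ and $S_j$ overlap. Apply (P3).

\smallskip
\noindent\textbf{Case 2}: $S_i=S_j$. Here $x_i=x_j$, $P_{ij}=\alpha_j$ and $P_{ji}=\alpha_i$, and one of the two axes is at least as close to $x_i$ as the other.

\smallskip
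\noindent\textbf{Case 3}: the supports are nested, say $S_j\subsetneq S_i$. Let $\beta\in P_{ij}$ be a curve of $\partial S_j$, and take a geodesic from $x_i$ to a nearest point $p\in\alpha_i$. If the first inequality fails, every vertex of this geodesic is more than $3K$ from $\beta$, so it crosses $\beta$ and cuts $S_j$. By (P4), $\pi_j(x_i)\cup\pi_j(p)$ has diameter at most $K$. By Lemma \ref{twice} and (P2), $d(x_j,\pi_j(x_i))\leq2K$. Since $\pi_j(p)$ is a nonempty subset of $P_{ji}$, we get $d(x_j,P_{ji})\leq3K$.
\end{proof}

\section{The Proof of Theorem 4.1}

\begin{theorem}
Suppose $f_1,\ldots,f_m$ are irredundant pure mapping classes with connected supports and co-intersection graph $\Gamma$. If
\begin{align*}
n\geq N=\max_{1\leq i\leq m}\frac{D_i+8K+21\delta}{\tau_i},
\end{align*}
then $v_i\mapsto f_i^n$ defines an isomorphism from $A(\Gamma)$ to $H=\langle f_1^n,\ldots,f_m^n\rangle$, and $H$ is undistorted in $MCG(S)$.
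\end{theorem}

\subsection{Generation and Undistortion}

\begin{proof}
The assignment $v_i\mapsto f_i^n$ defines a homomorphism $\phi\colon A(\Gamma)\to MCG(S)$, and so an action on $X=\M(S)$. By Lemma \ref{finite}, there is a number $b_i$ such that $\abs{h_i-b_i}\leq D_i/2$ on every $P_{ij}$. If $v_j$ commutes with $v_i$, then $f_j$ acts on $\C(S_i)$ and commutes with $f_i$. It therefore fixes both endpoints of $\alpha_i$, and $\rho_i(f_j)$ is defined. Let $T$ index the annular supports, and set
\begin{align*}
F_i(\mu)&=h_i(x_i(\mu))-b_i, & a_{ij}&=n\rho_i(f_j),\\
B_i&=D_i/2+3K+3\delta, & E&=K+7\delta.
\end{align*}
Then $a_{ii}=n\tau_i>D_i+8K+20\delta=2B_i+2E$. We check the four hypotheses of Lemma \ref{pp}.

\smallskip
(1) By (P2) and Lemma \ref{height}(a), $F_i$ changes by at most $K+3\delta$ along an edge.

\smallskip
(2) By Lemma \ref{beh}, after possibly exchanging $i$ and $j$, some $y\in P_{ij}$ has $d(x_i(\mu),y)\leq d(x_i(\mu),\alpha_i)+3K$. Lemma \ref{height}(a) gives $\abs{h_i(x_i(\mu))-h_i(y)}\leq3K+3\delta$, so $\abs{F_i(\mu)}\leq B_i$.

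\smallskip
(3) Let $g=\phi(u)$. By Lemma \ref{height}(b), $h_i(gx_i(\mu))-h_i(x_i(\mu))$ is within $4\delta$ of $\rho_i(g)=\sum_{j\in Q}e_ja_{ij}$. Both $gx_i(\mu)$ and $x_i(g\mu)$ lie in $\pi_i(g\mu)$, so their heights differ by at most $K+3\delta$. The total error is at most $E$.

\smallskip
(4) Let $S_i$ and $S_j$ be disjoint. Unless $S_i$ is the annulus about a curve of $\partial S_j$, some curve cuts $S_i$ and misses $S_j$: take a curve in $S_i$ if $S_i$ is non-annular, and otherwise a curve in $S\setminus S_j$ crossing the core of $S_i$. Then $f_j$ fixes this curve and preserves its bounded projection to $\C(S_i)$, so $a_{ij}=0$. In the remaining case $i\in T$, and $j\notin T$ because $S_i\neq S_j$. Moreover, a subsurface disjoint from $S_j$ is equal to or disjoint from $S_i$, so every generator commuting with $v_j$ commutes with $v_i$.

\smallskip
By Lemma \ref{pp}, $\phi$ is injective, and for a fixed marking $\mu$ the length $\abs{w}$ is bounded by a linear function of $d(\mu,\phi(w)\mu)$. This distance is at most a constant times the word length of $\phi(w)$ in $MCG(S)$. Hence $H$ is undistorted.
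\end{proof}

\subsection{The Exponent}

The exponent for generation in \cite[Theorem 4.1]{Ru} has the form
\begin{align*}
\frac{M_1+M_2+C}{\min_i c(S_i)}.
\end{align*}
Here $C$ is a sufficiently large universal constant, and $c(Y)>0$ is a lower bound for translation lengths on $\C(Y)$, so that $c(S_i)\leq\tau_i$. The number $M_2$ is the largest diameter of the projection of one axis to another, and $M_1$ is the largest distance between two such projections to the same axis. For a twist, the core curve is projected in place of the axis, and incoming projections are measured in the annular graph.

To compare, note that $P_{ij}$ lies within $K$ of the projection of the $j$th axis (or core) to $\C(S_i)$. This needs proof only when $S_j$ is non-annular and $P_{ij}=\pi_i(\partial S_j)$. The vertices of $\alpha_j$ then fill $S_j$, so one of them cuts $S_i$, and (P1) applies to its union with $\partial S_j$. By Lemma \ref{height}(a), it follows that
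\begin{align*}
N\leq\frac{M_1+2M_2+C'}{\min_i c(S_i)}\leq\frac{M_1+M_2+C'}{\min_i c(S_i)/2}
\end{align*}
for a universal $C'$. Since $c(Y)/2$ is again a lower bound for translation lengths, Theorem 4.1 yields Runnels' formula for an admissible choice of its two unspecified constants. If distance between sets is taken to mean the diameter of their union, then the term $2M_2$ can be dropped and $c$ need not be halved. The additional terms used for undistortion in \cite{Ru}, which involve a base marking and the threshold of the distance formula, are not needed.

Finally, we record the case of Dehn twists.

\begin{cor}
Let $t_1,\ldots,t_m$ be the Dehn twists about distinct curves $\beta_1,\ldots,\beta_m$, and let $M=\max_i\diam\pi_i(\{\beta_1,\ldots,\beta_m\})$, where $\diam\varnothing=0$. If $n\geq M+8K+24\delta$, then $\langle t_1^n,\ldots,t_m^n\rangle$ is an undistorted copy of $A(\Gamma)$.
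\end{cor}

\begin{proof}
We have $\tau_i=1$, and $D_i\leq M+3\delta$ by Lemma \ref{height}(a).
\end{proof}

We have not optimized the additive constant. For the isomorphism alone, bounds in terms of intersection numbers with small numerical constants are given by Seo \cite{Se} and Runnels \cite{Ru}.

\end{document}
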